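\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\ind}{{\bf 1}}
\newcommand{\dbar}{\overline{\partial}}

\title[The operator van der Corput estimate]{A short proof of the operator van der Corput estimate of Do and Gressman}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the estimates of Do and Gressman for the $L^p$ decay of the negative-frequency part of $e^{it\phi}f$ when $\phi'>0$. The phase and the amplitude are extended to the upper half plane by one averaging operator, and Green's formula is applied once. No partition of unity or frequency decomposition is needed. The estimates are obtained in full, for all $1<p<\infty$ and all fractional rates of decay, with the original hypotheses on the phase and the original uniformity.
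\end{abstract}
\maketitle

\section{Introduction}

The subject of this paper is the principle that a function which oscillates with positive local frequency has almost no negative frequencies. Let $C_+$ and $C_-$ be the Fourier projections onto $\xi>0$ and $\xi<0$. The principle takes the form
\begin{equation}\label{decay}
\|C_-(e^{it\phi}f)\|_p=O(t^{-\gamma})
\end{equation}
for $f$ vanishing outside $\{\phi'>0\}$. We first recall where this estimate comes from and how it has been proved.

The decay of an oscillatory integral can be seen by moving the contour into the complex plane, or by staying on the line and integrating by parts. Both methods have counterparts for the oscillatory Riemann--Hilbert problems that govern the long-time behavior of integrable equations:
\begin{itemize}
\item Deift and Zhou \cite{dz} developed contour deformation for analytic phases.
\item McLaughlin and Miller \cite{mm06,mm08} allowed nonanalytic extensions, at the cost of an area integral of their $\dbar$ derivatives. This method was applied to long-time asymptotics in \cite{dmm,cp,wm}. In \cite{dmm} it serves to avoid $L^p$ estimates for $C_\pm$.
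\item Varzugin \cite{varzugin} and Do \cite{do} stayed on the line. The estimate \eqref{decay}, for $p\ge2$, is the main tool of \cite{do}.
\end{itemize}

Do and Gressman \cite{dg} then found scale-invariant forms of \eqref{decay} for all $1<p<\infty$, fractional $\gamma$, and phases of low regularity. Their proof, which is the only one we know of, has three stages. They construct a Whitney-type partition of unity adapted to the phase. On each piece they approximate $e^{it\phi}$ by a band-limited function, using an iterated integration by parts. Finally they split the amplitude by frequency on each piece and sum the errors and their tails. The purpose of the present paper is to show that a direct $\dbar$ argument replaces all three stages.

We write $\widehat f(\xi)=\int e^{-2\pi ix\xi}f(x)\,dx$, and $D^\gamma$ is the multiplier with symbol $|\xi|^\gamma$. The notation $A\lesssim B$ means $A\le CB$, where $C$ depends only on the parameters listed in the theorem being proved. Derivatives of amplitudes are locally integrable weak derivatives. So that a Fourier multiplier can be applied to them, amplitudes are understood to be \emph{tempered}: $(1+|x|)^{-m}f$ is integrable for some $m\ge0$. This convention does not affect any constant, and it is weaker than the assumption $f\in L^p$ made in the proof in \cite{dg}.

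The three theorems below are those of \cite{dg}, with the same numbering. The polynomial case is the easiest to state.

\begin{theorem}\label{t.poly}
Suppose $\phi$ is a real polynomial of degree $d\ge2$, and let $\ell(x)$ be the distance from $x$ to the set of complex zeros of $\phi'$. If $1<p<\infty$ and $\gamma,t>0$, then
\[
\|C_-(e^{it\phi}f\ind_{\phi'>0})\|_p\lesssim t^{-\gamma}\left[\Big\|\frac f{(\phi'\ell)^\gamma}\Big\|_p+\Big\|D^\gamma\Big(\frac f{(\phi')^\gamma}\Big)\Big\|_p\right],
\]
with a constant depending only on $d,\gamma,p$. Any determination of the powers may be used where $\phi'<0$.
\end{theorem}

For the general case, fix an open set $\Omega\subset\R$, an integer $\kappa\ge0$ and $\alpha\in[0,1]$, and put $\gamma:=\kappa+\alpha$. Let $\phi$ be real and locally $C^{\kappa+1,\alpha}$ on $\Omega$, with $\phi'>0$. Following \cite{dg}, call $\ell$ \emph{admissible}, with constants $K,c_0>0$, when the following hold:
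\begin{itemize}
\item $\ell\ge0$ is $1$-Lipschitz on $\overline\Omega$, and $\ell=0$ on $\partial\Omega$.
\item If $x\in\Omega$ and $1\le j\le\kappa$, then
\begin{equation}\label{adm1}
|\phi^{(j+1)}(x)|\,\ell(x)^j\le K\phi'(x).
\end{equation}
\item If $x,v\in\Omega$ and $|v-x|\le c_0\ell(x)$, then
\begin{equation}\label{adm2}
|\phi^{(\kappa+1)}(v)-\phi^{(\kappa+1)}(x)|\,\ell(x)^\gamma\le K\phi'(x)|v-x|^\alpha.
\end{equation}
\end{itemize}
Smoothness of the amplitude is measured by the maximal functions
\[
M_\beta G(x):=\sup_{0<\delta<\ell(x)}\frac1{\delta^{1+\beta}}\int_{-\delta/2}^{\delta/2}|G(x+s)-G(x)|\,ds,\qquad 0<\beta<1.
\]
For integers $j\ge0$ set $\|F\|_{X^p_j(\Omega)}:=\|F^{(j)}\|_{L^p(\Omega)}$ and $\|F\|_{X^p_{j+\beta}(\Omega)}:=\|M_\beta F^{(j)}\|_{L^p(\Omega)}$. The main results are the following.

\begin{theorem}\label{t.X}
If $\ell$ is admissible, $1<p<\infty$ and $t>0$, then
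\[
\|C_-(e^{it\phi}f\ind_\Omega)\|_p\lesssim t^{-\gamma}\left[\Big\|\frac f{(\phi'\ell)^\gamma}\Big\|_{L^p(\Omega)}+\Big\|\frac f{(\phi')^\gamma}\Big\|_{X^p_\gamma(\Omega)}\right],
\]
with a constant depending only on $\kappa,\alpha,p,K,c_0$.
\end{theorem}

\begin{theorem}\label{t.W}
Let $\ell$ be admissible, $1<p<\infty$ and $t>0$. Suppose that the integer $k\ge\gamma$ and the exponent $q\in[1,p]$ satisfy $\sigma:=k-\gamma+\frac1p-\frac1q\ge0$. Then
\[
\|C_-(e^{it\phi}f\ind_\Omega)\|_p\lesssim t^{-\gamma}\left[\Big\|\frac f{(\phi'\ell)^\gamma}\Big\|_{L^p(\Omega)}+\Big\|\ell^\sigma\frac{d^k}{dx^k}\Big(\frac f{(\phi')^\gamma}\Big)\Big\|_{L^q(\Omega)}\right],
\]
with a constant depending only on $k,\kappa,\alpha,p,q,K,c_0$.
\end{theorem}

Theorem \ref{t.W} is stated in the form that is proved in \cite[\S3.2]{dg}. The statement printed in the introduction of \cite{dg} has sign misprints: it interchanges $\frac1p$ and $\frac1q$ in the weight and requires $\frac1q\le\frac1p+\gamma-k$. Read literally, it allows only $k=\gamma$ and $q=p$, a case included above.

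The idea of the proof is as follows. We extend $e^{it\phi}f$ to a function $U$ supported in the region $0<y<c\ell(x)$ of the upper half plane. There the oscillation turns into the decay $e^{-t\phi'(x)y/2}$, while smoothness of order $\gamma$ gives $\dbar U$ a factor $y^{\gamma-1}$. Green's formula bounds $C_-(e^{it\phi}f)$ in terms of $|\dbar U|$. The decay rate and the weight then both come from
\[
\int_0^\infty y^{\gamma-1}e^{-t\phi'(x)y/2}\,dy=2^\gamma\Gamma(\gamma)\,(t\phi'(x))^{-\gamma}.
\]

The ingredients have well-known sources. The closest antecedent is \cite[\S1.2]{mm08}, where a scalar oscillatory integral is treated by extending its nonanalytic phase and applying Stokes' theorem. Measuring smoothness by the $\dbar$ derivative of an extension is the theme of Dyn'kin's work \cite{dynkin}. Extensions that average at scale $y$ go back to Beurling and Ahlfors \cite{ba} and, for almost analytic extensions, to Mather \cite{mather}; a mollified extension is used for fractional Sobolev data in \cite{cp}. Pairing with an analytic function and applying Green's formula is familiar from proofs of the corona theorem \cite[Ch.~VIII]{garnett}. The scale $\ell$ and the normalized amplitude $f/(\phi')^\gamma$ are from \cite{dg}. Our contribution is to combine these so that they give the theorems directly.

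No result of \cite{dg} is used. Beyond calculus and measure theory, we need two classical facts (see \cite[Chs.~I--III]{stein}). Put
\[
A_yh(x):=\frac1{2y}\int_{x-y}^{x+y}h(v)\,dv,\qquad Mh:=\sup_{y>0}A_y|h|.
\]
The first fact is that $C_\pm$ and $M$ are bounded on $L^r(\R)$ for $1<r<\infty$. The second is the bound for Poisson integrals
\begin{equation}\label{poisson}
\frac1\pi\int\frac{|h(x+sy)|}{1+s^2}\,ds\le Mh(x),\qquad y>0.
\end{equation}

Section \ref{s.ext} introduces the extension operator and the region on which it is used. Theorems \ref{t.X} and \ref{t.W} are proved in Section \ref{s.proof}, where we first extend the phase (Section \ref{ss.phase}) and then apply Green's formula (Section \ref{ss.main}). Section \ref{s.appendix} contains the additional observations needed for Theorem \ref{t.poly}.

\section{Half-plane considerations}\label{s.ext}

\subsection{Averages and almost analytic extensions}

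Write $z=x+iy$ and $\dbar=\frac12(\partial_x+i\partial_y)$. Fix an integer $N\ge\gamma+1$, with $N\ge k$ in the case of Theorem \ref{t.W}. Choose a complex-valued $\rho\in C_c^\infty((-1,1))$ with
\begin{equation}\label{moments}
\int s^n\rho(s)\,ds=i^n,\qquad 0\le n\le N.
\end{equation}
This is possible because the moments are linearly independent functionals. For $h\in L^1_{\rm loc}(\Omega)$, $y>0$ and $[x-y,x+y]\subset\Omega$, define
\[
Eh(z):=\int h(x+sy)\rho(s)\,ds=\frac1y\int h(v)\rho\Big(\frac{v-x}y\Big)dv.
\]
Then $Eh$ is smooth, $|Eh(z)|\lesssim A_y|h|(x)$, and $Eh(x+iy)\to h(x)$ as $y\to0$ at each Lebesgue point of $h$.

\begin{lemma}\label{l.ext}
If $0\le j\le N$ and $h^{(j)}\in L^1_{\rm loc}(\Omega)$, then for every $a\in\C$,
\[
|\dbar Eh(z)|\lesssim y^{j-1}A_y|h^{(j)}-a|(x).
\]
\end{lemma}

\begin{proof}
Differentiating the kernel gives
\begin{equation}\label{psi}
y\,\dbar Eh(z)=\int h(x+sy)\psi(s)\,ds,\qquad \psi(s):=-\tfrac12\big((1+is)\rho(s)\big)'.
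\end{equation}
Clearly $\int\psi=0$, and by \eqref{moments} we have $\int s^n\psi=\frac n2(i^{n-1}+i^{n+1})=0$ for $1\le n\le N$. Hence $\psi=(-1)^j\psi_j^{(j)}$ for some $\psi_j\in C_c^\infty((-1,1))$ with $\int\psi_j=0$. The integral in \eqref{psi} therefore equals $y^j\int(h^{(j)}(x+sy)-a)\psi_j(s)\,ds$.
\end{proof}

\subsection{The region below an admissible $\ell$}

For $\gamma=0$, Theorems \ref{t.X} and \ref{t.W} follow from the boundedness of $C_-$, so let $\gamma>0$. Admissibility is unchanged when $\phi$ is replaced by $t\phi$, so let $t=1$. We may suppose that the right-hand sides are finite. Then $f=0$ almost everywhere on $\{\ell=0\}$, and after shrinking $\Omega$ we may assume that $\ell>0$ on $\Omega$. Extended by zero outside $\Omega$, the function $\ell$ is $1$-Lipschitz on $\R$. From now on,
\[
\lambda:=\phi',\qquad F:=\lambda^{-\gamma}f.
\]
Since $\ell^{-\gamma}F\in L^p(\Omega)$, we have $F\in L^1_{\rm loc}(\Omega)$.

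As in \cite{dg}, the functions $\ell$ and $\lambda$ vary slowly at scale $\ell$. Indeed, let $0<c\le\min\{c_0,\frac12\}$, $x\in\Omega$ and $|v-x|\le c\ell(x)$. Then $|\ell(v)-\ell(x)|\le\frac12\ell(x)$, so all such $v$ lie in $\Omega$. By Taylor's theorem, for some $v'$ between $x$ and $v$ (with $v'=v$ if $\kappa=0$),
\[
\lambda(v)-\lambda(x)=\sum_{j=1}^\kappa\frac{\lambda^{(j)}(x)}{j!}(v-x)^j+\frac{\lambda^{(\kappa)}(v')-\lambda^{(\kappa)}(x)}{\kappa!}(v-x)^\kappa.
\]
By \eqref{adm1} and \eqref{adm2} this has modulus at most $K(\kappa c+c^\gamma)\lambda(x)$. Noting that $\|\rho\|_1\ge1$, we fix $c$ so small that $|v-x|\le c\ell(x)$ implies
\begin{equation}\label{slow}
|\ell(v)-\ell(x)|\le\frac{\ell(x)}2,\qquad|\lambda(v)-\lambda(x)|\le\frac{\lambda(x)}{2\|\rho\|_1}\le\frac{\lambda(x)}2.
\end{equation}

We will work with the following open region and weight:
\[
R:=\{x+iy:0<y<c\ell(x)\},\qquad w(z):=\lambda(x)^\gamma y^{\gamma-1}e^{-\lambda(x)y/4}.
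\]
Let $\mu$ be the measure $w\,dx\,dy$ on $R$.

\begin{proposition}\label{p.mu}
For every measurable $h\ge0$ on $\Omega$,
\[
\int_Rh(x)\,d\mu\lesssim\int_\Omega h\qquad\text{and}\qquad\int_RA_yh(x)\,d\mu\lesssim\int_\Omega h.
\]
\end{proposition}

\begin{proof}
The first bound holds because $\int_0^\infty w\,dy=4^\gamma\Gamma(\gamma)$. If $z\in R$ and $|v-x|\le y$, then $\frac23\lambda(v)\le\lambda(x)\le2\lambda(v)$ by \eqref{slow}. Integrating first in $x$, we get
\[
\int_RA_yh(x)\,d\mu\le\int_\Omega h(v)\int_0^\infty(2\lambda(v))^\gamma y^{\gamma-1}e^{-\lambda(v)y/6}\,dy\,dv=12^\gamma\Gamma(\gamma)\int_\Omega h.\qedhere
\]
\end{proof}

\section{Proofs of Theorems \ref{t.X} and \ref{t.W}}\label{s.proof}

We write $e^{i\phi}f=(\lambda^\gamma e^{i\phi})F$ and extend the two factors separately. In estimates at a point $z=x+iy$, the symbols $\lambda$ and $\ell$ stand for $\lambda(x)$ and $\ell(x)$, except when an operator is applied to them.

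\subsection{Extension of oscillating phases}\label{ss.phase}

\begin{lemma}\label{l.phase}
There is a locally Lipschitz function $B$ on $\{y>0\}$ which vanishes where $2y\ge c\ell(x)$, tends to $\lambda(x)^\gamma e^{i\phi(x)}$ as $y\to0$ for each $x\in\Omega$, and satisfies
\[
|B|\lesssim y^{1-\gamma}w\le\lambda^\gamma\quad\text{on }R,\qquad|\dbar B|\lesssim\ell^{-\gamma}w\quad\text{a.e.\ on }R.
\]
\end{lemma}

\begin{proof}
Let $z\in R$. Since $\int\rho=1$ and $\int s\rho=i$,
\begin{align*}
E\lambda(z)-\lambda(x)&=\int[\lambda(x+sy)-\lambda(x)]\rho(s)\,ds,\\
E\phi(z)-\phi(x)-iy\lambda(x)&=\int[\phi(x+sy)-\phi(x)-sy\lambda(x)]\rho(s)\,ds.
\end{align*}
By \eqref{slow} and the mean value theorem, the right-hand sides have modulus at most $\lambda/2$ and $\lambda y/2$. As $\phi$ is real, it follows that
\begin{equation}\label{size}
|E\lambda-\lambda|\le\lambda/2,\qquad|e^{iE\phi}|\le e^{-\lambda y/2}.
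\end{equation}
In particular $\operatorname{Re}E\lambda>0$, so the principal power $(E\lambda)^\gamma$ is smooth on $R$. Next apply Lemma \ref{l.ext} to $\lambda$ with $j=\kappa$ and to $\phi$ with $j=\kappa+1$, taking $a=\phi^{(\kappa+1)}(x)$ both times. By \eqref{adm2},
\begin{equation}\label{defect}
|\dbar E\lambda|\lesssim\lambda\,y^{\gamma-1}\ell^{-\gamma},\qquad|\dbar E\phi|\lesssim\lambda\,y^\gamma\ell^{-\gamma}.
\end{equation}

Fix a smooth $\chi:\R\to[0,1]$ equal to $0$ on $(-\infty,2]$ and to $1$ on $[3,\infty)$, and put $\zeta(z):=\chi(c\ell(x)/y)$. Because $\ell$ is $1$-Lipschitz, $\zeta$ is locally Lipschitz, and almost everywhere
\begin{equation}\label{cutoff}
|\dbar\zeta|\lesssim y^{-1}\ind_{2y\le c\ell\le3y}\lesssim y^{\gamma-1}\ell^{-\gamma}.
\end{equation}
Define $B:=\zeta\,(E\lambda)^\gamma e^{iE\phi}$ on $R$ and $B:=0$ elsewhere. It is locally Lipschitz on each of the open sets $R$ and $\{2y>c\ell(x)\}$, which cover the half plane. Its boundary values are as claimed, and \eqref{size} gives the bound on $|B|$. Finally,
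\[
\dbar B=(E\lambda)^\gamma e^{iE\phi}\Big[\dbar\zeta+\gamma\zeta\,\frac{\dbar E\lambda}{E\lambda}+i\zeta\,\dbar E\phi\Big],
\]
so \eqref{size}--\eqref{cutoff} give $|\dbar B|\lesssim\lambda^\gamma e^{-\lambda y/2}(1+\lambda y)\,y^{\gamma-1}\ell^{-\gamma}\lesssim\ell^{-\gamma}w$.
\end{proof}

\subsection{Main estimate}\label{ss.main}

All three theorems will follow from one inequality.

\begin{lemma}\label{l.main}
Let $Q(z):=y^{1-\gamma}|\dbar EF(z)|$ for $z\in R$. Then
\[
\|C_-(e^{i\phi}f\ind_\Omega)\|_p\lesssim\|\ell^{-\gamma}F\|_{L^p(\Omega)}+\|Q\|_{L^p(\mu)}.
\]
\end{lemma}

\begin{proof}
Put $u:=e^{i\phi}f\ind_\Omega$. The functions $h$ with $\widehat h\in C_c^\infty(\R\setminus\{0\})$ are dense in $L^{p'}$, and they satisfy $\int(C_-u)h=\int u\,C_+h$. (For general tempered $u$, this identity is the definition of $C_-u$.) Since $C_+$ is bounded on $L^{p'}$, it suffices to estimate $\int ug$ when $\widehat g\in C_c^\infty((0,\infty))$ and $\|g\|_{p'}\le1$. Such a $g$ extends to the entire function $g(z)=\int_0^\infty\widehat g(\xi)e^{2\pi iz\xi}d\xi$, which decays faster than any power of $|z|$ in $\{y\ge0\}$. For $y>0$ this is the Poisson integral of $g$, so $|g(z)|\le Mg(x)$ by \eqref{poisson}.

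Let $U:=B\cdot EF$ on $R$ and $U:=0$ in the rest of the upper half plane. Like $B$, it is locally Lipschitz, and $U(x+iy)\to u(x)$ as $y\to0$ for almost every $x$. By Lemma \ref{l.phase} and \eqref{slow}, on $R$ we have
\begin{equation}\label{U}
|U|\lesssim A_y|u|(x),\qquad|\dbar U|\lesssim\big(A_y|\ell^{-\gamma}F|(x)+Q\big)w\quad\text{a.e.}
\end{equation}

On the rectangle $S=[-L,L]\times[\varepsilon,L]$, Green's formula for the Lipschitz function $Ug$ gives
\[
\Big|\int_{\partial S}Ug\,dz\Big|=\Big|2i\iint_Sg\,\dbar U\,dx\,dy\Big|\le2\iint_RMg(x)\,|\dbar U|\,dx\,dy.
\]
We claim that the contour integral tends to $\int ug$ when $L\to\infty$ and then $\varepsilon\to0$. Choose $m$ with $u_0:=(1+|x|)^{-m}|u|\in L^1$. By \eqref{U} and the decay of $g$,
\[
|U(z)g(z)|\le C_{m,g}(1+|z|)^{-2}A_yu_0(x).
\]
As $A_yu_0\le\|u_0\|_1/(2\varepsilon)$ on $S$, the top and the vertical sides contribute nothing in the limit $L\to\infty$. On the line $y=\varepsilon$, the integrand tends to $ug$ almost everywhere, and its majorant $C_{m,g}A_\varepsilon u_0$ converges in $L^1$. The generalized dominated convergence theorem proves the claim.

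Now \eqref{U} and H\"older's inequality yield
\[
\Big|\int ug\Big|\lesssim\Big(\big\|A_y|\ell^{-\gamma}F|\big\|_{L^p(\mu)}+\|Q\|_{L^p(\mu)}\Big)\|Mg\|_{L^{p'}(\mu)}.
\]
By Jensen's inequality and Proposition \ref{p.mu}, the first norm is $\lesssim\|\ell^{-\gamma}F\|_{L^p(\Omega)}$. By the same proposition, the last is $\lesssim\|Mg\|_{p'}\lesssim1$.
\end{proof}

It remains to bound $\|Q\|_{L^p(\mu)}$ in each case.

\begin{proof}[Proof of Theorem \ref{t.W}]
Let $H:=\ell^\sigma|F^{(k)}|\ind_\Omega$ and $z\in R$. On $[x-y,x+y]$ we have $\ell(v)\ge\ell(x)/2\ge y$, and hence $|F^{(k)}|\le y^{-\sigma}H$. Lemma \ref{l.ext} with $j=k$ and $a=0$ gives
\[
Q\lesssim y^{k-\gamma-\sigma}A_yH(x)\le y^{\frac1q-\frac1p}\big(A_y(H^q)(x)\big)^{1/q}.
\]
Since $yA_y(H^q)\le\|H\|_q^q$ and $q\le p$,
\[
Q^p\lesssim\big(yA_y(H^q)(x)\big)^{\frac pq-1}A_y(H^q)(x)\le\|H\|_q^{p-q}A_y(H^q)(x).
\]
Proposition \ref{p.mu} shows that $\|Q\|_{L^p(\mu)}\lesssim\|H\|_q$, and Lemma \ref{l.main} finishes the proof.
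\end{proof}

\begin{proof}[Proof of Theorem \ref{t.X}]
If $\gamma$ is an integer, this is Theorem \ref{t.W} with $k=\gamma$ and $q=p$. Otherwise $0<\alpha<1$. Apply Lemma \ref{l.ext} with $j=\kappa$ and $a=F^{(\kappa)}(x)$. Since $2y<\ell(x)$ on $R$,
\[
Q\lesssim y^{-\alpha}A_y|F^{(\kappa)}-F^{(\kappa)}(x)|(x)\lesssim M_\alpha F^{(\kappa)}(x).
\]
Thus $\|Q\|_{L^p(\mu)}\lesssim\|F\|_{X^p_\gamma(\Omega)}$ by Proposition \ref{p.mu}, and Lemma \ref{l.main} applies again.
\end{proof}

\section{Appendix on polynomial phases and fractional derivatives}\label{s.appendix}

Here we deduce Theorem \ref{t.poly} from Lemma \ref{l.main}. Take $\Omega=\{\phi'>0\}$, $\kappa=\lfloor\gamma\rfloor$ and $\alpha=\gamma-\kappa$.

We first check that $\ell$ is admissible, as was observed in \cite{dg}. It is $1$-Lipschitz and vanishes on $\partial\Omega$. Differentiating the factorization of $\lambda=\phi'$ into linear factors gives $|\lambda^{(j)}(x)|\le d^j\lambda(x)\ell(x)^{-j}$ for $x\in\Omega$ and all $j$. If $|v-x|\le\ell(x)$, the Taylor expansion at $x$ then gives
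\[
|\lambda^{(\kappa)}(v)-\lambda^{(\kappa)}(x)|\le\frac{d^\kappa\lambda(x)}{\ell(x)^\kappa}\sum_{j\ge1}\frac{d^j}{j!}\Big(\frac{|v-x|}{\ell(x)}\Big)^j\le d^\kappa e^d\,\frac{\lambda(x)|v-x|^\alpha}{\ell(x)^\gamma}.
\]
So \eqref{adm1} and \eqref{adm2} hold with $K=d^\kappa e^d$ and $c_0=1$.

In Theorem \ref{t.poly} the function $F=f/(\phi')^\gamma$ is defined almost everywhere on $\R$. If the right-hand side is finite, then $f$ is automatically tempered, $(1+|x|)^{-\gamma}F\in L^p(\R)$, and $G:=D^\gamma F\in L^p(\R)$. By Lemma \ref{l.main}, Proposition \ref{p.mu} and the boundedness of $M$, the theorem follows from the next estimate.

\begin{proposition}
Suppose that $(1+|x|)^{-\gamma}F$ and $G$ belong to $L^p(\R)$, and that $\widehat G=|\xi|^\gamma\widehat F$ away from the origin. Then $y^{1-\gamma}|\dbar EF(z)|\lesssim MG(x)$ for all $y>0$.
\end{proposition}

\begin{proof}
For $\psi$ as in \eqref{psi}, the Schwartz function $\widehat\psi$ vanishes at $0$ to order at least $N+1\ge\gamma+2$. Hence $\widehat\Psi:=|\xi|^{-\gamma}\widehat\psi$ is integrable together with its first two derivatives, and $|\Psi(s)|\lesssim(1+s^2)^{-1}$. In view of \eqref{psi} and \eqref{poisson}, it is enough to prove
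\begin{equation}\label{parts}
\int F(x+sy)\,D^\gamma\theta(s)\,ds=y^\gamma\int G(x+sy)\,\theta(s)\,ds
\end{equation}
for $\theta=\Psi$, in which case $D^\gamma\theta=\psi$.

By hypothesis, \eqref{parts} holds when $\widehat\theta$ is a Schwartz function vanishing near $0$. Apply it with $\widehat{\theta_\varepsilon}=(1-\eta(\xi/\varepsilon))\widehat\Psi$, where $\eta\in C_c^\infty(\R)$ equals $1$ near $0$ and $0<\varepsilon<1$. The functions $\eta(\xi/\varepsilon)\widehat\Psi$ and $\eta(\xi/\varepsilon)\widehat\psi$ are supported in an interval of length $O(\varepsilon)$. Their derivatives up to orders $2$ and $N+1$, respectively, are bounded uniformly in $\varepsilon$. Therefore
\[
|\Psi-\theta_\varepsilon|\lesssim\varepsilon(1+|s|)^{-2},\qquad|\psi-D^\gamma\theta_\varepsilon|\lesssim\varepsilon(1+|s|)^{-\gamma-2}.
\]
By H\"older's inequality we may let $\varepsilon\to0$ on both sides of \eqref{parts}.
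\end{proof}

\end{document}
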